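\documentclass[12pt,onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{cite}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\diag}{\mathrm{diag}}

\title{A Short Proof of the Eigenstructure of the Equivalent MIMO Channel
for Quasi-Orthogonal Space-Time Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sezgin and Oechtering characterized the equivalent channel of a rate one
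quasi-orthogonal space-time block code (QSTBC) with $n_T=2^n$ transmit and
$n_R$ receive antennas. Its eigenvectors do not depend on the channel
realization, and its normalized eigenvalues are independent noncentral
chi-square variables with $4n_R$ degrees of freedom. We derive both statements
from one identity, whose proof is an induction of a few lines. The identity
says that, before matched filtering, the channel acts as an Alamouti matrix on
each of $n_T/2$ fixed orthogonal planes. The decoupling of odd and even symbols
follows at the same time. We obtain mutual rather than pairwise independence,
together with explicit eigenvalues and noncentrality parameters. The latter
show exactly when the eigenvalues are identically distributed: always in
Rayleigh fading, but not for every Ricean mean.
\end{abstract}

\section{Introduction}
Antenna arrays at both ends of a wireless link improve the rate and the
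reliability that a fading channel can support~\cite{Telatar,FoschiniGans}. To
evaluate a particular transmission scheme on such a multiple-input
multiple-output (MIMO) link, one needs the distribution of its equivalent
channel, i.e., of the channel that the data symbols see after coding and
receiver processing.

For the Alamouti scheme~\cite{Alamouti} and other orthogonal space-time block
codes~\cite{Tarokh}, the equivalent channel is a scalar. With complex symbols
and more than two transmit antennas, however, these codes have rate less than
one. The quasi-orthogonal space-time block codes (QSTBC)
of~\cite{Jafarkhani,Tirkkonen,Papadias} restore rate one by giving up part of
the orthogonality. Extensions of the Alamouti scheme to larger arrays were
studied, e.g., in~\cite{Mecklenbraeuker}.

Sezgin and Oechtering~\cite{SO} extended the code of~\cite{Papadias} to
$n_T=2^n$ transmit and $n_R$ receive antennas. Their main result (Theorems~IV.1
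and~IV.3 of the arXiv version) is that the equivalent channel has constant
eigenvectors and independent chi-square eigenvalues. Their proof starts from
the Gram matrix produced by matched filtering. It splits this matrix in two by
a property quoted from~\cite{Sharma}, and identifies one half with a member of
two mutually recursive matrix families. One induction diagonalizes these
families, a second expresses the eigenvalues as quadratic forms, and a third
shows that the forms are given by projections. The ranks and products of the
projections are then computed.

Related codes of the ABBA type~\cite{Tirkkonen} have been treated by other
means. In~\cite{Abreu}, quasi-orthogonality is deduced from the commutativity
of recursively defined blocks. The closest argument known to us is that of Dao
\emph{et al.}~\cite{Dao}. There, the code is permuted into a $2\times2$ array
of block-circulant matrices. Commutativity of the blocks decouples the symbols,
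and a Kronecker power of the two-point Fourier matrix diagonalizes the blocks.
The use of such a fixed transform, combined with the unitary invariance of
Gaussian vectors, is therefore not new. Neither is the reduction of an ABBA
matrix by sums and differences, of which our induction step is a variant.

Our contribution is a shorter route. We apply the channel matrix, as it stands,
to two suitably paired vectors, and we carry the Alamouti matrix itself through
the induction. The results are as follows.
\begin{itemize}
\item A single identity (Lemma~\ref{lem:key}) gives the decoupling, the
eigenvectors and the eigenvalues. No recursion for the Gram matrix, circulant
normal form, commutativity lemma or theorem on quadratic forms is needed.
\item The eigenvalues are sums of squares of disjoint sets of independent
Gaussian variables. This gives their joint law for all $n_T=2^n$, all $n_R$ and
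all channel means.
\item The assertion in~\cite{SO} that the eigenvalues are identically
distributed is false for some nonzero means. We give the exact condition under
which it holds.
\end{itemize}

Sections~\ref{sec:model} and~\ref{sec:code} recall the model and the code.
Section~\ref{sec:signal} states the identity and the two theorems and applies
them to detection, and Section~\ref{sec:conclusion} concludes. The complete
proof of the theorems consists of the three short appendices.

\section{System model}\label{sec:model}
Let $n_T=2^n$ with $n\geq1$, let $N=n_T/2$, and let $n_R\geq1$. During one
block of $n_T$ channel uses, receive antenna $r$ observes
\begin{equation}\label{eq:system}
\mb{y}_r=\bG_{n_T}(\mb{x})\,\mb{h}_r+\mb{n}_r,\qquad 1\leq r\leq n_R .
\end{equation}
Here $\bG_{n_T}(\mb{x})$ is the $n_T\times n_T$ transmit matrix for
$\mb{x}\in\mathbb{C}^{n_T}$. The channel vectors
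$\mb{h}_r=[h_{1r},\dots,h_{n_Tr}]^T\sim\mathcal{CN}(\mb{m}_r,\bI)$ and the
noise vectors $\mb{n}_r\sim\mathcal{CN}(\mb{0},\sigma^2\bI)$ are all
independent. The means $\mb{m}_r$ are arbitrary, and Rayleigh fading is the
case in which they all vanish. Only the receiver knows the channel.

We write $i=\sqrt{-1}$, and $(\cdot)^*$ denotes entrywise conjugation. The
vector $(\mb{a};\mb{b})$ is $\mb{a}$ stacked on top of $\mb{b}$, and
$\mb{e}_1,\mb{e}_2$ are the standard basis vectors of $\mathbb{C}^2$. As
in~\cite{SO}, the noncentral chi-square distribution $\chi^2_{2k}(\delta)$ is
normalized to be the law of $\|\mb{g}\|^2$ for
$\mb{g}\sim\mathcal{CN}(\mb{m},\bI_k)$ with $\|\mb{m}\|^2=\delta$. Its mean is
$k+\delta$.

\section{Code construction}\label{sec:code}
Let $\bT=\diag(1,-1,\dots,1,-1)$, with the size determined by the context. The
code of~\cite{SO} is obtained from the Alamouti scheme by repeated doubling:
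\begin{equation}\label{eq:code}
\bG_2(\mb{x})=\begin{bmatrix}x_1&x_2\\x_2^*&-x_1^*\end{bmatrix},\qquad
\bG_{2m}(\mb{p};\mb{q})=
\begin{bmatrix}
\bG_m(\mb{p})&\bG_m(\mb{q})\\
\bG_m(\mb{q})\bT&-\bG_m(\mb{p})\bT
\end{bmatrix},
\end{equation}
where $\mb{p},\mb{q}\in\mathbb{C}^m$ and $m=2,4,8,\dots$. The entries of
$\mb{x}$ with odd and with even index form the vectors $\mb{x}_{\mathrm{odd}}$
and $\mb{x}_{\mathrm{even}}$ in $\mathbb{C}^N$.

\section{Signal processing}\label{sec:signal}

\subsection{Channel-matched filtering}
Conjugating the even-indexed entries of $\mb{y}_r$ leaves the noise
distribution unchanged and turns~(\ref{eq:system}) into
$\mb{y}_r'=\bH_{n_T}(\mb{h}_r)\mb{x}+\mb{n}_r'$, where
\begin{equation}\label{eq:channel}
\bH_2(\mb{c})=\begin{bmatrix}c_1&c_2\\-c_2^*&c_1^*\end{bmatrix},\qquad
\bH_{2m}(\mb{a};\mb{b})=
\begin{bmatrix}
\bH_m(\mb{a})&\bH_m(\mb{b})\\
-\bT\bH_m(\mb{b})\bT&\bT\bH_m(\mb{a})\bT
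\end{bmatrix}.
\end{equation}
The theorems of~\cite{SO} are stated for this recursion, and it is all that our
proof uses.\footnote{For completeness we check that~(\ref{eq:channel}) belongs
to~(\ref{eq:code}). The rule $\bH_m(\bT\mb{h})=\bT\bH_m(\mb{h})\bT$ holds for
$m=2$ and is inherited block by block. Conjugating the even entries of
$\bG_m(\mb{x})\mb{h}$ gives $\bH_m(\mb{h})\mb{x}$ for $m=2$. If this is true
for $m$, the same operation turns the two halves of
$\bG_{2m}(\mb{p};\mb{q})(\mb{a};\mb{b})$ into
$\bH_m(\mb{a})\mb{p}+\bH_m(\mb{b})\mb{q}$ and
$-\bH_m(\bT\mb{b})\mb{p}+\bH_m(\bT\mb{a})\mb{q}$. By the rule, these are the
two halves of $\bH_{2m}(\mb{a};\mb{b})(\mb{p};\mb{q})$.}
The output of the matched filter is
\begin{equation}\label{eq:gram}
\mb{y}''=\sum_{r=1}^{n_R}\bH_{n_T}(\mb{h}_r)^H\mb{y}_r'=\bH''\mb{x}+\mb{n}'',
\qquad
\bH''=\sum_{r=1}^{n_R}\bH_{n_T}(\mb{h}_r)^H\bH_{n_T}(\mb{h}_r).
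\end{equation}
The \emph{equivalent channel} $\widetilde{\bH}$ is the $N\times N$ submatrix of
$\bH''$ formed by the odd rows and odd columns.

\subsection{Eigenvectors and eigenvalues of the equivalent channel}
Let $\mb{w}_1,\dots,\mb{w}_N$ be the columns of the Kronecker power
\begin{equation}\label{eq:W}
\mb{W}=\begin{bmatrix}1&1\\-i&i\end{bmatrix}^{\otimes(n-1)},
\end{equation}
with $\mb{W}=[1]$ for $n=1$. The matrix $\bV=\mb{W}/\sqrt{N}$ is a Kronecker
power of a unitary matrix, and hence unitary. We place $\mb{w}_j$ on the odd
positions and its conjugate on the even positions, which gives the
$n_T\times2$ matrix
\begin{equation}\label{eq:F}
\bF_j=\begin{bmatrix}\mb{w}_j\otimes\mb{e}_1&\;\mb{w}_j^*\otimes\mb{e}_2
\end{bmatrix}.
\end{equation}
Since $\bV$ and $\bV^*$ are unitary, so is
$\bU=[\bF_1,\dots,\bF_N]/\sqrt{N}$. The following lemma says that the channel
acts as an Alamouti matrix on the plane spanned by the columns of $\bF_j$.

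\begin{lemma}\label{lem:key}
For all $\mb{h}\in\mathbb{C}^{n_T}$ and $1\leq j\leq N$,
\begin{equation}\label{eq:key}
\bH_{n_T}(\mb{h})\,\bF_j=\bF_j\,\bH_2(\bF_j^T\mb{h}).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:key}.
\end{IEEEproof}

The deterministic part of the characterization follows from the orthogonality
of the Alamouti matrix.

\begin{theorem}\label{thm:vectors}
For every channel realization, $\bH''$ has no entries linking an odd index to
an even index. Its odd part is
\begin{equation}\label{eq:evd}
\widetilde{\bH}=\bV\,\diag(\mu_1,\dots,\mu_N)\,\bV^H,\qquad
\mu_j=\sum_{r=1}^{n_R}\|\bF_j^T\mb{h}_r\|^2,
\end{equation}
and its even part is $\widetilde{\bH}^*$. In particular, the columns of the
constant matrix $\bV$ are left and right eigenvectors of the equivalent
channel.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:vectors}.
\end{IEEEproof}

The stochastic part concerns the normalized eigenvalues
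$\lambda_j=\frac{2}{n_T}\mu_j$, which are denoted by
$(\tilde{\mu}^j_{n_T})^2$ in~\cite{SO}.

\begin{theorem}\label{thm:values}
The variables $\lambda_1,\dots,\lambda_N$ are mutually independent, and
\begin{equation}\label{eq:law}
\lambda_j\sim\chi^2_{4n_R}(\delta_j),\qquad
\delta_j=\frac{1}{N}\sum_{r=1}^{n_R}\|\bF_j^T\mb{m}_r\|^2 .
\end{equation}
They are identically distributed if and only if $\delta_1=\dots=\delta_N$,
which holds in particular for Rayleigh fading.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:values}.
\end{IEEEproof}

\begin{example}[$n_T=4$]\label{ex:four}
Here $\mb{w}_1=[1,-i]^T$ and $\mb{w}_2=[1,i]^T$, so that
\begin{equation}\nonumber
\mu_{1,2}=\sum_{r=1}^{n_R}
\left(|h_{1r}\mp ih_{3r}|^2+|h_{2r}\pm ih_{4r}|^2\right).
\end{equation}
Expanding the squares gives the values $\alpha_1\pm\alpha_2$ of~\cite{SO},
where $\alpha_1=\sum_r\|\mb{h}_r\|^2$ and
$\alpha_2=2\sum_r\mathrm{Im}(h_{1r}^*h_{3r}+h_{4r}^*h_{2r})$.
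\end{example}

\begin{example}[$n_T=8$]
The $\mb{w}_j$ are the four vectors $[1,\epsilon,\eta,\epsilon\eta]^T$ with
$\epsilon,\eta\in\{-i,i\}$. The corresponding eigenvalues are
\begin{equation}\nonumber
\sum_{r=1}^{n_R}\left(
|h_{1r}+\epsilon h_{3r}+\eta h_{5r}+\epsilon\eta h_{7r}|^2+
|h_{2r}-\epsilon h_{4r}-\eta h_{6r}+\epsilon\eta h_{8r}|^2\right).
\end{equation}
\end{example}

\begin{remark}
Theorem~IV.3 of~\cite{SO} calls the distributions identical without restricting
the means. The condition in Theorem~\ref{thm:values} cannot be omitted,
however. In Example~\ref{ex:four}, take $n_R=1$ and $\mb{m}_1=[1,0,i,0]^T$.
Then $\delta_1=2$ and $\delta_2=0$, so $E[\lambda_1]=4$ and $E[\lambda_2]=2$.
The outage analysis in~\cite{SO} assumes Rayleigh fading and is not affected by
this correction.
\end{remark}

\begin{remark}
Up to their order, the columns of $\bV$ are the eigenvectors given
in~\cite{SO}. These are defined by
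$\bV_N=(\bI_2\otimes\bV_{N/2})\mb{\Pi}(\bI_{N/2}\otimes\bV_2)$, where $\bV_2$
is our $\bV$ for $n=2$ and $\mb{\Pi}$ is a shuffle. With
$\mb{\Pi}(\mb{u}\otimes\mb{t})=\mb{t}\otimes\mb{u}$ for
$\mb{u}\in\mathbb{C}^{N/2}$ and $\mb{t}\in\mathbb{C}^2$, we have
$\bV_N(\mb{u}\otimes\mb{t})=\bV_2\mb{t}\otimes\bV_{N/2}\mb{u}$. Thus $\bV_N$
has the same columns as $\bV_2\otimes\bV_{N/2}$. (The entrywise formula for
$\mb{\Pi}$ in the arXiv version describes the inverse shuffle. The two agree
for $N=4$, and for $N\geq8$ that formula must be transposed in this recursion.)
\end{remark}

\subsection{Noise pre-whitening and linear maximum likelihood detection}
The symbolwise detector of~\cite{SO} is recovered as follows. Let
$\mb{D}=\diag(\sqrt{\mu_1}\,\bI_2,\dots,\sqrt{\mu_N}\,\bI_2)$, which is
invertible with probability one.

\begin{corollary}
Let $\mb{x}=\bU\mb{s}$, where the entries of $\mb{s}$ are chosen independently
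from a constellation. Then, given the channel,
\begin{equation}\nonumber
\widehat{\mb{y}}=\mb{D}^{-1}\bU^H\mb{y}''=\mb{D}\mb{s}+\widehat{\mb{n}},
\qquad \widehat{\mb{n}}\sim\mathcal{CN}(\mb{0},\sigma^2\bI),
\end{equation}
and maximum likelihood detection can be carried out for each entry of $\mb{s}$
separately.
\end{corollary}
\begin{IEEEproof}
The noise $\mb{n}''$ has covariance $\sigma^2\bH''$, and
$\bH''=\bU\mb{D}^2\bU^H$ by~(\ref{eq:diag}) below. This gives the formula. The
decision metric $\sum_r\|\mb{y}_r'-\bH_{n_T}(\mb{h}_r)\bU\mb{s}\|^2$ differs
from $\|\widehat{\mb{y}}-\mb{D}\mb{s}\|^2$ by a term that does not depend on
$\mb{s}$.
\end{IEEEproof}

Conjugation permutes the columns of $\bV$. Hence, up to a relabeling of the
symbols, $\mb{x}=\bU\mb{s}$ is the strategy of~\cite{SO}, in which both
$\mb{x}_{\mathrm{odd}}$ and $\mb{x}_{\mathrm{even}}$ are precoded with $\bV$.

\section{Conclusion}\label{sec:conclusion}
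We have derived the characterization of the equivalent QSTBC channel
in~\cite{SO} from the single identity~(\ref{eq:key}). In a fixed orthonormal
basis, the system consists of $n_T/2$ parallel Alamouti systems. Up to a common
factor, their channel gains are the coordinates of the physical channel in the
conjugate basis. The first fact explains the decoupling and the constant
eigenvectors (Theorem~\ref{thm:vectors}). The second explains the independence
of the eigenvalues and their $4n_R$ degrees of freedom
(Theorem~\ref{thm:values}).

\appendices

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
\begin{IEEEproof}
We use induction on $n$. For $n=1$ we have $\bF_1=\bI_2$, and there is nothing
to prove.

By~(\ref{eq:W}), doubling the number of antennas from $m$ to $2m$ replaces each
column $\mb{w}$ by the two columns $(\mb{w};\epsilon\mb{w})$ with
$\epsilon=\pm i$. Let $\bF$ and $\bF'$ be the matrices~(\ref{eq:F}) of $\mb{w}$
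and $(\mb{w};\epsilon\mb{w})$. Put $\bJ=\epsilon\bT$ (of size $m$) and
$\bZ=\diag(\epsilon,-\epsilon)$. Since $\epsilon^*=-\epsilon$, the
definitions~(\ref{eq:F}) and~(\ref{eq:channel}) give
\begin{equation}\label{eq:rules}
\bF'=\begin{bmatrix}\bF\\ \bF\bZ\end{bmatrix},\qquad
\bF\bZ=\bJ\bF,\qquad
\bH_2(\mb{c})\bZ=
\begin{bmatrix}\epsilon c_1&-\epsilon c_2\\
-\epsilon c_2^*&-\epsilon c_1^*\end{bmatrix}
=\bH_2(\bZ\mb{c}).
\end{equation}
Let $\mb{h}=(\mb{a};\mb{b})$. Since $\epsilon^2=-1$, the lower block row of
$\bH_{2m}(\mb{h})$ is $[\,\bJ\bH_m(\mb{b})\bJ,\;-\bJ\bH_m(\mb{a})\bJ\,]$, and
$\bJ^2=-\bI$. The lower half of $\bH_{2m}(\mb{h})\bF'$ is therefore
$\bJ\bH_m(\mb{b})\bJ\bF+\bJ\bH_m(\mb{a})\bF$, which is $\bJ$ times the upper
half. Hence
\begin{align*}
\bH_{2m}(\mb{h})\bF'
&=\begin{bmatrix}\bI\\ \bJ\end{bmatrix}
  \bigl(\bH_m(\mb{a})\bF+\bH_m(\mb{b})\bF\bZ\bigr)\\
&=\bF'\bigl(\bH_2(\bF^T\mb{a})+\bH_2(\bF^T\mb{b})\bZ\bigr)\\
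&=\bF'\,\bH_2(\bF^T\mb{a}+\bZ\bF^T\mb{b})
 =\bF'\,\bH_2\bigl((\bF')^T\mb{h}\bigr).
\end{align*}
The second line uses the induction hypothesis. The third
uses~(\ref{eq:rules}) and the additivity of $\bH_2$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:vectors}}\label{app:vectors}
\begin{IEEEproof}
By Lemma~\ref{lem:key}, the matrix $\bU^H\bH_{n_T}(\mb{h}_r)\bU$ is block
diagonal with blocks $\bH_2(\bF_j^T\mb{h}_r)$. Using
$\bH_2(\mb{c})^H\bH_2(\mb{c})=\|\mb{c}\|^2\bI_2$ and summing over $r$, we
obtain
\begin{equation}\label{eq:diag}
\bH''=\bU\,\diag(\mu_1\bI_2,\dots,\mu_N\bI_2)\,\bU^H
=\frac{1}{N}\sum_{j=1}^{N}\mu_j\bF_j\bF_j^H .
\end{equation}
By~(\ref{eq:F}), the matrix $\bF_j\bF_j^H$ equals $\mb{w}_j\mb{w}_j^H$ on the
odd rows and columns, equals the conjugate of this on the even rows and
columns, and is zero elsewhere. This proves the theorem.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:values}}\label{app:values}
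\begin{IEEEproof}
Since $\bU^T$ is unitary, the vectors $\bU^T\mb{h}_r$ are independent and
$\mathcal{CN}(\bU^T\mb{m}_r,\bI)$ distributed. All their entries are thus
independent complex Gaussian variables of unit variance. The $j$th pair of
entries of $\bU^T\mb{h}_r$ is $\bF_j^T\mb{h}_r/\sqrt{N}$. By~(\ref{eq:evd}),
$\lambda_j$ is therefore the sum of the squared moduli of $2n_R$ of these
variables, and different $j$ use disjoint sets of them. This proves mutual
independence and~(\ref{eq:law}). Equal $\delta_j$ give equal distributions, and
the converse follows from $E[\lambda_j]=2n_R+\delta_j$.
\end{IEEEproof}

\end{document}
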